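\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\cM}{\mathcal{M}}

\title{The Sharp Chandrasekhar Limit for Anisotropic Matter:\\ The Newtonian Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest mass of a Newtonian sphere whose density does not increase outward and whose pressures satisfy $0\le P_r\le K_r\rho^{4/3}$ and $P_\perp\le K_\perp\rho^{4/3}$. No equation of state or ansatz for the anisotropy is assumed. We find the optimal bound, and a star that attains it, for every ratio $K_\perp/K_r>0$. For $K_\perp\le K_r$ the bound is $[(K_r+K_\perp)/2K_r]^2$ times the Chandrasekhar mass. Anisotropy of either sign therefore cannot support a super-Chandrasekhar star unless one principal stress exceeds the relativistic degeneracy pressure. Finally, we apply the bound to the generalized double Chaplygin model.
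\end{abstract}

\section{Introduction}

In the Newtonian theory of stellar structure, all polytropes with $P=K\rho^{4/3}$ have the same mass \cite{Ch39},
\begin{equation}\label{MCh}
M_\Ch(K)=\frac{\mu_\Ch}{\sqrt{4\pi}}\Big(\frac KG\Big)^{3/2},\qquad \mu_\Ch=-8\xi_1^2\,\Theta'(\xi_1)\simeq16.146 .
\end{equation}
Here $\Theta(\xi)$ is the regular Lane--Emden function of index three and $\xi_1$ is its first zero. When $K$ is the constant of the relativistic degenerate electron gas, this is the limiting mass of a white dwarf. Some supernovae appear to have heavier progenitors \cite{Howell}, and pressure anisotropy \cite{BL,HS} has been suggested as an explanation.

Anisotropy adds an unknown function to the equilibrium equation, and the usual remedy is an ansatz. Herrera and Barreto \cite{HB} took the anisotropic force proportional to gravity, which rescales the Lane--Emden equation. Shojai et al.\ \cite{Shojai} studied other choices that preserve its form. Abell\'an, Fuenmayor and Herrera \cite{AFH} assigned a polytropic law to each pressure. Abell\'an, Rinc\'on and Sanchez \cite{ARS} replaced these by generalized Chaplygin laws, integrated selected cases numerically, and compared the mass with $M_\Ch$. Further numerical studies of anisotropic white dwarfs include \cite{CS,Oraz,Mur}. The masses found in these works depend on the ansatz, so they do not tell us how much mass anisotropy can support in general.

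A different tradition replaces the equation of state by inequalities. For isotropic stars, Chandrasekhar \cite{Ch38} proved that the polytrope of index three is extremal when $\rho$ and $P/\rho^{4/3}$ both decrease outward. Rhoades and Ruffini \cite{RR} maximized the mass of a neutron star over a class of equations of state. For anisotropic matter there are relativistic bounds on the compactness $M/R$ \cite{GOM,And}. To our knowledge, the corresponding optimal bound on the Newtonian mass has not been found.

We solve that problem here. We assume that the density does not increase outward and that
\begin{equation}\label{bounds}
0\le P_r\le K_r\rho^{4/3},\qquad P_\perp\le K_\perp\rho^{4/3},\qquad \lambda\equiv K_\perp/K_r>0 .
\end{equation}
We prove that the largest possible mass is
\begin{equation}\label{main}
M_{\max}=\begin{cases}
\Big(\dfrac{K_r+K_\perp}{2K_r}\Big)^2M_\Ch(K_r), & \lambda\le1,\\[3mm]
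\Big(\dfrac{3}{4\pi G^3}\Big)^{1/2}\Big(\sqrt{K_r}+\sqrt{2K_\perp-K_r}\Big)^3, & \lambda\ge\lambda_* .
\end{cases}
\end{equation}
The threshold is $\lambda_*=(1+\beta^2)/2\simeq2.1915$, where $\beta\simeq1.8393$ is the real root of $\beta^3=\beta^2+\beta+1$. For $1<\lambda<\lambda_*$, we show that $M_{\max}$ is the maximum of an algebraic function along a single Lane--Emden curve.

The paper is arranged in the following way. Section~\ref{s2} casts the equilibrium equation in scale-invariant form. Section~\ref{s3} constructs a one-parameter family of stars, and Section~\ref{s4} maximizes the mass within it. In Section~\ref{s5} we prove that no other star is heavier. Section~\ref{s6} treats the double Chaplygin model, and the last section discusses the results.

\section{Anisotropic Matter with Bounded Stresses}\label{s2}

A static sphere of radius $R$ and mass $M=m(R)$ satisfies
\begin{equation}\label{hse}
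\frac{dP_r}{dr}=-\frac{Gm\rho}{r^2}+\frac2r\Delta,\qquad m(r)=4\pi\int_0^r\rho\,\tilde r^2d\tilde r,\qquad P_r(R)=0,
\end{equation}
where $\Delta=P_\perp-P_r$. We call the star \emph{admissible} if $\rho$ is positive and non-increasing on $(0,R)$, $P_r$ is locally absolutely continuous, \eqref{hse} holds almost everywhere, and \eqref{bounds} holds. The density may have jumps, at which we take it left-continuous. It may also be nonzero at the surface and unbounded at the center.

Let $M_0=(K_r/G)^{3/2}/\sqrt{4\pi}$. In the spirit of the classical homology variables \cite{Ch39}, we define
\begin{equation}
\mu=\frac m{M_0},\qquad X=x^3=\frac{4\pi r^3\rho}{M_0},\qquad Y=\frac{4\pi r^4P_r}{GM_0^2},\qquad Z=\frac{4\pi r^4P_\perp}{GM_0^2},\qquad g=\frac\mu x .
\end{equation}
We take $\mu$ as the independent variable, and primes on these quantities denote $d/d\mu$. Equation \eqref{hse} becomes
\begin{equation}\label{Yeq}
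Y'=-\mu+\frac{2(Y+Z)}X ,
\end{equation}
and \eqref{bounds} becomes $0\le Y\le X^{4/3}$, $Z\le\lambda X^{4/3}$. Every admissible star therefore satisfies
\begin{equation}\label{ineq}
Y'\le F(\mu,X,Y)\equiv-\mu+\frac{2Y}X+2\lambda X^{1/3},\qquad 0\le Y\le X^{4/3}.
\end{equation}
The condition on the density implies that
\begin{equation}\label{cdef}
c(\mu)\equiv\mu-\frac X3=\frac{4\pi}{M_0}\int_0^r\big[\rho(\tilde r)-\rho(r)\big]\tilde r^2d\tilde r
\end{equation}
is non-negative and non-decreasing. In particular, $X\le3\mu$.

Conversely, a star is recovered from $X$, $Y$, $Z$ by integrating $d\ln r=d\mu/X$. For Lipschitz $X$ we have $d\ln\rho/d\ln r=X'-3$. Thus $X'\le3$ gives a non-increasing density, and $X'=3$ gives a uniform layer.

\section{The Three-Layer Model}\label{s3}

The stars of this section consist of a uniform core, a polytropic mantle and a uniform envelope. Some of these layers may be absent.

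\subsection{Core and Mantle}

In the mantle both bounds are saturated: $Y=X^{4/3}$ and $Z=\lambda X^{4/3}$. A constant ratio $P_\perp/P_r$ is familiar from the generalized polytropes of stellar dynamics \cite{Henon}. Equation \eqref{Yeq} gives
\begin{equation}\label{mantle}
X'=3q-\tfrac34\,g,\qquad q=\tfrac12(1+\lambda).
\end{equation}
This is the Lane--Emden equation of index three in another form. Indeed,
\begin{equation}\label{LE}
X=(2q\,\xi\,\Theta)^3,\qquad \mu=-8q^2\xi^2\,\frac{d\Theta}{d\xi}
\end{equation}
gives $d\mu/d\xi=X/(q\xi)$ and $dX/d\xi=3X(1/\xi+d\ln\Theta/d\xi)$, whose ratio is \eqref{mantle}. Note that $\xi\propto r^q$.

We now define a reference curve $X_*(\mu)$. For $\lambda\le1$ it is \eqref{LE}, and we put $\mu_a=0$. For $\lambda>1$, the curve \eqref{LE} starts with slope $3q>3$ and is not admissible. We then begin with the uniform core
\begin{equation}\label{core}
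X_*=3\mu,\qquad Y=x^4,\qquad Z=x^4\big(1+\tfrac16x^2\big),
\end{equation}
which solves \eqref{Yeq}. The core ends where $Z$ reaches its bound, at $x^2=6(\lambda-1)$, and we call the mass there $\mu_a$. For $\mu>\mu_a$ we continue $X_*$ by \eqref{mantle}. The slope at the junction is $3$ on both sides.

We need the shape of this curve. Along the mantle, $D=X_*-\mu X_*'$ satisfies
\[
g'=\frac{g\,(2X_*+D)}{3\mu X_*},\qquad D'=\tfrac34\,\mu g' .
\]
For $\lambda>1$ we have $D(\mu_a)=0$. For $\lambda\le1$, $D$ is positive near the center, where $g\simeq\frac43q\xi^2$ increases. Hence $D>0$ and $g'>0$ throughout the mantle, so $X_*$ is concave and $X_*'\le3$. Since $g\ge\mu/(3\mu)^{1/3}$, the curve returns to zero at a finite mass $\mu_e$. For $\lambda\le1$, $\mu_e=q^2\mu_\Ch$. The function $c_*=\mu-X_*/3$ increases from $0$ to $\mu_e$ on $[\mu_a,\mu_e]$, because
\begin{equation}\label{cstar}
c_*'=\tfrac14\,(g-2\lambda+2)>0\qquad(\mu_a<\mu<\mu_e).
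\end{equation}

The ratio $X_*/\mu$ decreases from $3\min(1,q)>3/2$ to zero. So there is a unique $b_1$ with $X_*(b_1)=b_1$, and for $\lambda\ge1$ a unique $b_2<b_1$ with $X_*(b_2)=2b_2$. At $b_j$ we have $x^2=jg$, and concavity gives $X_*'\le j$. From \eqref{mantle},
\begin{equation}\label{bj}
X_*(b_1)^{2/3}=b_1^{2/3}\ge2\lambda+\tfrac23,\qquad X_*(b_2)^{2/3}\ge4\lambda-\tfrac43 .
\end{equation}

\subsection{Envelope}

At a mass $b\in[\mu_a,\mu_e)$, $b>0$, we may leave the reference curve and keep the density constant, still with $Z=\lambda X^{4/3}$. Write $x_b=X_*(b)^{1/3}$ and $c_b=c_*(b)$. For $\mu\ge b$ we have $X_b=x^3=3(\mu-c_b)\ge X_*$. The solution of $Y_b'=F(\mu,X_b,Y_b)$ with $Y_b(b)=x_b^4$ is
\begin{equation}\label{env}
Y_b=x^2\Big(A_b-c_bx+\lambda x^2-\frac{x^4}{12}\Big),\qquad A_b=c_bx_b+(1-\lambda)x_b^2+\frac{x_b^4}{12}.
\end{equation}
The surface is the first zero of $Y_b$. We denote its position by $x=t\,x_b$, with $t>1$. The total mass is then
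\begin{equation}\label{muS}
\mu_\Sigma(b)=c_b+\tfrac13\,t^3x_b^3 .
\end{equation}

The bound on $P_r$ requires that $p\equiv Y_b/x^4=P_r/(K_r\rho^{4/3})$ not exceed one. Using $d\mu=x^2dx$ and $g=c_b/x+x^2/3$, we find
\begin{equation}\label{psi}
x\frac{dp}{dx}=-\psi,\qquad \psi\equiv g-2\lambda+2p,\qquad \frac{d}{dx}\big(x^2\psi\big)=x\,(x^2-g)=X_b-\mu .
\end{equation}
If $b\le b_1$, then $\psi\ge0$ at the base by \eqref{cstar}, and $X_b>\mu$ beyond it. Hence $\psi>0$ for $\mu>b$. If $b>b_1$, then $c_b>2b_1/3$. The arithmetic--geometric mean inequality and \eqref{bj} give $g\ge(3c_b/2)^{2/3}>2\lambda+\frac23$, so $\psi>\frac23+2p$. In this second case,
\begin{equation}\label{t2}
\ln t=\int_0^1\frac{dp}\psi<\ln2\qquad(b>b_1).
\end{equation}

In both cases $p$ decreases strictly from $1$ to $0$, and the zero is simple. So each $b$ gives an admissible star, and $\mu_\Sigma(b)$ is continuous. By \eqref{t2}, $\mu_\Sigma(b)\to\mu_e$ as $b\to\mu_e$. The star $b=\mu_e$ has no envelope. It is admissible too, since $X_*\propto(\mu_e-\mu)^{3/4}$ near $\mu_e$ makes its radius finite. For $\lambda\le1$ we also include $b=0$ as a limit, with $A_0=c_0=0$ and $p=\lambda-x^2/12$. We define
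\begin{equation}\label{mumax}
\mu_{\max}(\lambda)=\max_{\mu_a\le b\le\mu_e}\mu_\Sigma(b).
\end{equation}

Next we vary $b$ at fixed $\mu$. Since $\partial_bX_b=-3c_*'(b)$, the derivative $W=\partial_bY_b$ satisfies $W'=2W/x^3+2c_*'(b)(3p-\lambda)/x^2$. It vanishes at $\mu=b$, where the mantle and the envelope have the same $Y'$. Therefore
\begin{equation}\label{dYdb}
\partial_bY_b=2c_*'(b)\,x^2\,I(x),\qquad I(x)=\int_{x_b}^x\frac{3p-\lambda}{\tilde x^2}\,d\tilde x .
\end{equation}
To evaluate $I$ at the surface, put $u=c_b/x_b\ge0$, $v=x_b^2$ and $\tau=x/x_b$. Then
\[
p=\lambda+\Big(1-\lambda+u+\frac v{12}\Big)\frac1{\tau^2}-\frac u\tau-\frac{v\tau^2}{12},
\]
and the surface condition reads
\begin{equation}\label{surf}
u\,(t-1)+\frac v{12}(t^4-1)=B\equiv1+\lambda(t^2-1).
\end{equation}
Integrating, and then eliminating $u$ with \eqref{surf}, we obtain
\begin{align}
x_b\,I(tx_b)&=1+\lambda\Big(1-\frac1t\Big)-\frac u2\Big(1-\frac1{t^2}\Big)-\frac v3(t-1)=\frac{t-1}{2t^2}\,S,\nonumber\\
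S&\equiv2t+1-\lambda(t^2+1)+\frac v{12}(t-1)^2(t^2+4t+1).\label{S}
\end{align}
Since $Y_b'<0$ at the surface, $d\mu_\Sigma/db$ has the sign of $S$ for $\mu_a<b<\mu_e$.

\section{Solving the Extremal Problem}\label{s4}

We have two tasks in this section. The first is to locate the maximum in \eqref{mumax}. The second is to prove an ordering property needed in Section~\ref{s5}.

For $\lambda<3$, let $s_\lambda\in(0,1)$ solve $s+s^2+s^3=\lambda$. For $\lambda\ge3$, put $s_\lambda=1$. Let $L(b)$ be the mass at which the envelope $b$ has $p=s_\lambda^4$. The ordering property is
\begin{equation}\label{order}
I\ge0,\quad\text{and hence}\quad\partial_bY_b\ge0,\qquad\text{for } b\le\mu\le L(b).
\end{equation}
It is trivial for $\lambda\ge3$, where $L(b)=b$. Cases 1 and 2 prove it for the remaining values of $\lambda$, and Cases 1 and 3 evaluate $\mu_{\max}$.

\subsection{Case 1: $\lambda\le1$}

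We show that $S>0$. If $t\le2$, this follows from $2t+1-\lambda(t^2+1)\ge t(2-t)\ge0$.

If $t>2$, then $b\le b_1$ by \eqref{t2}. Hence $x_b^3\ge b$, that is, $u\le2v/3$. Equation \eqref{surf} then gives $B\le\frac v{12}(t-1)(t^3+t^2+t+9)$. Inserting this lower bound on $v$ in \eqref{S}, and using $B\le t^2$, we find
\[
S\ge2t+2(1-\lambda)-B\,\frac{10+4t-2t^2}{t^3+t^2+t+9}\ge2t-t^2\,\frac{10}{7t}>0 .
\]
Thus $\mu_\Sigma(b)$ increases with $b$, and
\begin{equation}\label{case1}
\mu_{\max}=\mu_e=q^2\mu_\Ch .
\end{equation}
Because $p$ decreases, $I(x)$ first rises from zero and then falls. It is positive at the surface, so it is non-negative throughout. This proves \eqref{order}.

\subsection{Case 2: $1<\lambda<3$}

Here $S$ can be negative, and \eqref{order} needs a different argument. Take $b>\mu_a$ and use $p$ as the integration variable:
\begin{equation}\label{Iw}
I=\int_p^1(3\tilde p-\lambda)\,\tilde p^{-5/4}\,w\,d\tilde p,\qquad w\equiv\frac{p^{5/4}}{x\psi}.
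\end{equation}
From \eqref{psi}, $x\,d\ln w/dx=-Q/\psi$, where
\begin{equation}\label{Q}
Q=x^2-g-\psi+\frac{5\psi^2}{4p}=x^2-2\lambda+\Big(2p-2\psi+\frac{5\psi^2}{4p}\Big).
\end{equation}
The last bracket is positive. We claim that $Q\ge0$ at every point of the envelope.
\begin{itemize}
\item For $\mu\le b_2$ we have $X_b\ge X_*\ge2\mu$, so $x^2\ge2g$. Also $\psi\le g$, because $p\le1<\lambda$. The first form of \eqref{Q} gives $Q\ge0$.
\item For $b_2\le\mu\le b_1$, the concavity of $X_*$ and \eqref{bj} give $x^2\ge2\lambda$. The second form gives $Q\ge0$.
\item For $\mu\ge b_1$, only $x^2<2\lambda$ remains to be treated. Then $g\ge(2\lambda+\frac23)^{3/2}(2\lambda)^{-1/2}\ge2\lambda+1$, so $\psi\ge1+2p$. The bracket increases with $\psi$ in this range, so
\[
Q\ge3-2\lambda+3p+\frac5{4p}\ge3+\sqrt{15}-2\lambda>0 .
\]
\end{itemize}
Hence $w$ is a non-decreasing function of $p$. Let $\bar w$ be its value at $p=\lambda/3$. Then $(3p-\lambda)(w-\bar w)\ge0$, and with $p=s^4$,
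\[
I\ge\bar w\int_{s^4}^1(3\tilde p-\lambda)\,\tilde p^{-5/4}d\tilde p=4\bar w\,\frac{1-s}s\,\big(s+s^2+s^3-\lambda\big).
\]
The right-hand side is non-negative for $s_\lambda\le s\le1$, which proves \eqref{order}.

\subsection{Case 3: $\lambda\ge\lambda_*$}

For any $\lambda>1$, the star $b=\mu_a$ has uniform density. It has $c_b=0$ and $A_b=-3(\lambda-1)^2$, so its surface is at $x^2=6\lambda+6\sqrt{2\lambda-1}$. Its mass is
\begin{equation}\label{unif}
\mu_\Sigma(\mu_a)=\sqrt3\,\big(1+\sqrt{2\lambda-1}\big)^3 .
\end{equation}
We show that this is the maximum when $\lambda\ge\lambda_*$. For $\lambda\ge3$ this is immediate, because $I\le0$. So let $\lambda_*\le\lambda<3$.

First we prove that $t\le\beta$. It suffices to check that
\[
f\equiv u(\beta-1)+\frac v{12}(\beta^4-1)-1-\lambda(\beta^2-1)\ge0,
\]
since $f$ is the value of $-\tau^2p$ at $\tau=\beta$. The equation for $\beta$ implies $(\beta^2-1)^3=4\beta^2$ and $\beta^4-1=2\beta^3(\beta-1)$. If $v\ge6(\lambda-1)$, then
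\[
f\ge\tfrac12(\lambda-1)(\beta^2-1)^2-\beta^2\ge\tfrac14(\beta^2-1)^3-\beta^2=0 .
\]
If $v<6(\lambda-1)$, then $b$ lies beyond the maximum of $X_*$, where $g=2(1+\lambda)$ and $x^2\ge6(\lambda-1)$. Hence $b^2\ge24(1+\lambda)^2(\lambda-1)\ge6(1+\lambda)^3$, and
\[
u+v=\frac b{x_b}+\frac23x_b^2\ge3\Big(\frac{b^2}6\Big)^{1/3}\ge3(1+\lambda).
\]
As $\beta^3>6$, we get $f/(\beta-1)\ge3(1+\lambda)-1/(\beta-1)-\lambda(\beta+1)>0$.

Next, $u\ge0$ and \eqref{surf} give $v/12\le B/(t^4-1)$. Substituting in \eqref{S},
\begin{equation}\label{Sh}
S\le\frac{2t\,h(t)}{(t+1)(t^2+1)},\qquad h(t)=t(t^2+2t+3)+\lambda(t+1)(t^2-4t+1).
\end{equation}
The cubic $h$ is convex for $t\ge1$, and
\[
h(1)=6-4\lambda<0,\qquad h(\beta)=2(\beta^2+\beta-1)(\lambda_*-\lambda)\le0 .
\]
Hence $S\le0$ for every $b$, and $\mu_{\max}$ is given by \eqref{unif}.

The threshold $\lambda_*$ is exact. Let $1<\lambda<\lambda_*$ and $\sigma=\sqrt{2\lambda-1}<\beta$. At $b=\mu_a$, \eqref{Sh} is an equality and $t^2=(\sigma+1)/(\sigma-1)>(\beta+1)/(\beta-1)=\beta^2$. Both $h$ and $dh/dt$ are positive at $\beta$, so $S>0$. Stars with a thin mantle are then heavier than the uniform one.

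\section{Chandrasekhar Mass}\label{s5}

We now compare an arbitrary admissible star with the three-layer family. Suppose that $M/M_0>\mu_{\max}$. In particular $M/M_0>\mu_e$. We will show that $Y$ becomes negative inside the star.

We first record that $L$ is continuous and increasing, with $L(b)<\mu_e$. This is clear for $\lambda\ge3$. For $\lambda<3$, \eqref{order} gives $\partial_bp=\partial_bY_b/x^4+4c_*'p/x^3>0$ at $\mu=L(b)$, while $\partial_\mu p<0$ there. Moreover $L(b)\le\mu_\Sigma(b)$, which tends to $\mu_e$ as $b\to\mu_e$. The statements extend to $b=0$ by continuity, since $s_\lambda^4<\lambda$.

\subsection{Assigning an Envelope to Each Shell}

Put $X(0)=0$, and let $\mu_0$ be the largest $\mu\in[0,\mu_e]$ with $X(\mu)\le X_*(\mu)$. It exists by left-continuity. Since $X\le3\mu$ and $X(\mu_e)>0$, we have $\mu_a\le\mu_0<\mu_e$. For $\mu_0<\mu\le\mu_e$,
\[
c_*(\mu_0)\le c(\mu_0)\le c(\mu)<c_*(\mu).
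\]
So there is a unique $b(\mu)\in[\mu_0,\mu)$ with $c_*(b(\mu))=c(\mu)$, that is, with $X(\mu)=X_{b(\mu)}(\mu)$. We set $b(\mu_0)=\mu_0$. The function $b(\mu)$ is non-decreasing and left-continuous. Define
\[
\mu_1=\inf\{\mu\in[\mu_0,\mu_e]:\ \mu\ge L(b(\mu))\},\qquad \hat b=b(\mu_1).
\]
The set contains $\mu_e$. Monotonicity gives $L(\hat b)\le\mu_1$, and left-continuity gives the opposite inequality. Thus $L(\hat b)=\mu_1$.

\subsection{The Inner Region}

We claim that
\begin{equation}\label{step1}
Y(\mu_1)\le Y_{\hat b}(\mu_1).
\end{equation}
If $\mu_1=\mu_0$, this follows from $Y(\mu_0)\le X(\mu_0)^{4/3}\le X_*(\mu_0)^{4/3}$. Otherwise, put $\Phi(\mu)=Y_{b(\mu)}(\mu)$ and take $\mu_0<\alpha<\gamma<\mu_1$.

On $[\alpha,\gamma]$ the function $L(b(\mu))-\mu$ is positive and lower semicontinuous, so it has a positive minimum. Choose a partition with mesh below that minimum, and let $\nu<\bar\nu$ be consecutive points. Every $b\in[b(\nu),b(\bar\nu)]$ satisfies $b<\bar\nu<L(b)$. By \eqref{order},
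\[
\Phi(\bar\nu)-\Phi(\nu)\ge Y_{b(\nu)}(\bar\nu)-Y_{b(\nu)}(\nu)=\int_\nu^{\bar\nu}F\big(\mu,X_{b(\nu)},Y_{b(\nu)}\big)\,d\mu .
\]
We sum over the partition and let the mesh tend to zero. Left-continuity and dominated convergence give $\Phi(\gamma)-\Phi(\alpha)\ge\int_\alpha^\gamma F(\mu,X,\Phi)\,d\mu$.

Subtract this from the integral of \eqref{ineq}. The function $E=\max(Y-\Phi,0)$ then obeys $E(\gamma)\le E(\alpha)+\int_\alpha^\gamma2E\,d\mu/X$, and Gronwall's inequality yields
\begin{equation}\label{gron}
E(\gamma)\le E(\alpha)\exp\int_\alpha^\gamma\frac{2\,d\mu}X .
\end{equation}
Now let $\alpha\to\mu_0$. If $\mu_0>0$, the integral stays bounded, and $E(\alpha)\to0$ because $\Phi(\alpha)\to X_*(\mu_0)^{4/3}\ge Y(\mu_0)$. If $\mu_0=0$, then $X>X_*\ge\kappa\mu$ near the center for some $\kappa>3/2$. Since $E(\alpha)\le Y(\alpha)\le(3\alpha)^{4/3}$, the right-hand side of \eqref{gron} is $O(\alpha^{4/3-2/\kappa})$ and tends to zero. In both cases $E(\gamma)=0$. Letting $\gamma\to\mu_1$ proves \eqref{step1}.

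\subsection{The Outer Region}

For $\mu\ge\mu_1$, the monotonicity of $c$ gives $X\le X_{\hat b}$. Hence $Y^{1/4}\le x\le\hat x$, where $\hat x=X_{\hat b}^{1/3}$. The function $2Y/x^3+2\lambda x$ is convex in $x$, so it is bounded by its values at the endpoints:
\begin{equation}\label{H}
Y'\le H(\mu,Y)\equiv-\mu+\max\Big\{2(1+\lambda)Y^{1/4},\ \frac{2Y}{\hat x^3}+2\lambda\hat x\Big\}.
\end{equation}
For $Y=s^4\hat x^4$, the second entry minus the first equals
\[
2\hat x\,(1-s)\big(\lambda-s-s^2-s^3\big),
\]
which is non-negative for $s\le s_\lambda$. Beyond $\mu_1=L(\hat b)$, the envelope $\hat b$ has $s\le s_\lambda$. It therefore solves $Y_{\hat b}'=H(\mu,Y_{\hat b})$ up to its surface.

The function $H$ is locally Lipschitz in $Y$ for $Y>0$. By \eqref{step1} and the comparison principle for scalar differential inequalities, $Y\le Y_{\hat b}$ on $[\mu_1,\mu_\Sigma(\hat b)]$. So $Y$ vanishes at $\mu_\Sigma(\hat b)$, which is smaller than $M/M_0$. At that point $H=Y_{\hat b}'<0$. As $H$ is continuous, \eqref{H} forces $Y<0$ immediately afterwards. This contradicts \eqref{ineq}.

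\subsection{The Limiting Mass}

We have proved the following result.

\medskip
\noindent\textbf{Theorem.} \emph{For every $\lambda>0$, each admissible star has $M\le\mu_{\max}(\lambda)M_0$, with $\mu_{\max}$ defined by \eqref{mumax}. Equality is attained by a star of the three-layer family. For $\lambda\le1$ and for $\lambda\ge\lambda_*$, the maximum is given by \eqref{main}. For $1<\lambda<\lambda_*$,}
\begin{equation}\label{window}
\sqrt3\,\big(1+\sqrt{2\lambda-1}\big)^3<\mu_{\max}(\lambda)\le\lambda^{3/2}\mu_\Ch .
\end{equation}

The formulas \eqref{main} are \eqref{case1} and \eqref{unif} in physical units. The lower bound in \eqref{window} comes from Case 3. The upper bound follows on raising $K_r$ to $K_\perp$ and applying Case 1.

In particular, for any constant $K$, a star with non-increasing density and $P_r\ge0$ satisfies
\begin{equation}\label{nogo}
\max(P_r,P_\perp)\le K\rho^{4/3}\quad\Longrightarrow\quad M\le M_\Ch(K),
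\end{equation}
whatever the sign and size of $\Delta$.

The hypothesis on the density cannot be dropped. The choice $Y=0$, $X=3\mu+(\mu/2\lambda)^3$, $Z=\mu X/2$ solves \eqref{Yeq} and satisfies \eqref{bounds} for any total mass. Its density increases outward.

\section{The Generalized Double Chaplygin Model}\label{s6}

With $\rho=\rho_c\,\omega^{n_r}$ and central pressure $P_c$, the model of \cite{ARS} is
\begin{equation}\label{chap}
P_r=P_c\,\frac{\omega^{1+n_r}-\cM_r\,\omega^{-N_r}}{1-\cM_r},\qquad
P_\perp=P_c\,\frac{\omega^{n_r+\theta}-\cM_\perp\,\omega^{-N_\perp}}{1-\cM_\perp}.
\end{equation}
We take $n_r>0$, $N_r,N_\perp\ge0$, $0<\cM_r<1$ and $\cM_\perp\ne1$. The surface then lies at $\omega_\Sigma=\cM_r^{1/(1+n_r+N_r)}$. The theorem applies to every solution with decreasing density, with $K_r$ and $K_\perp$ the maxima of $P_r/\rho^{4/3}$ and $P_\perp/\rho^{4/3}$ over $[\omega_\Sigma,1]$. No integration is required.

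Let $a_r$ and $a_\perp$ be the central values of $dP_r/d\rho$ and $dP_\perp/d\rho$. A solution that is regular at the center exists when $a_\perp<2a_r$. To see this, write $y=r^2$, $\rho=\rho_c+yf_1$ and $m=r^3f_2$. Equation \eqref{hse} takes the form $y\,df/dy+\mathsf Nf=f_0+y\,\mathsf G(y,f)$, with $f_0$ and $\mathsf N$ constant and $\mathsf G$ smooth. Such a system has a unique bounded solution near $y=0$, which is smooth, if the eigenvalues of $\mathsf N$ have positive real part \cite{RS}. Here they are $3/2$ and $2-a_\perp/a_r$, and
\[
\rho=\rho_c-\frac{2\pi G\rho_c^2}{3(2a_r-a_\perp)}\,r^2+O(r^4).
\]

Two general facts will be useful. First, \eqref{hse} can be written as
\begin{equation}\label{turn}
\frac r\rho\,\frac{dP_r}{d\rho}\,\frac{d\rho}{dr}=\frac{2\Delta}\rho-\frac{Gm}r .
\end{equation}
Suppose a decreasing density first becomes stationary at $r_2$. Differentiating \eqref{turn} there gives $d(m/r)/dr\le0$, that is, $X\le\mu$. Second, if the density keeps decreasing, the radius is finite. Indeed, while $P_r\ge0$, the density is bounded below and $\Delta$ is bounded, so $dP_r/dr\to-\infty$ as $r\to\infty$.

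\subsection{Models below the Chandrasekhar Mass}

Assume that
\begin{equation}\label{range}
n_r\le3,\qquad\theta\ge n_r/3,\qquad0\le\cM_\perp<1 .
\end{equation}
Then $P_r/\rho^{4/3}$ and $P_\perp/\rho^{4/3}$ are non-decreasing in $\omega$, so $K_r=K_\perp=P_c/\rho_c^{4/3}$. Consider any solution with $\omega(0)=1$ and $d\omega/dr<0$ just outside the center. We show that its density decreases all the way to the surface.

Suppose instead that it becomes stationary at $r_2$. Since $X/\mu\to3$ at the center, there is a first radius $r_1\le r_2$ where $X=\mu$. There $X'\le1$, so $d\ln\rho/d\ln r\le-2$ and $r_1<r_2$. Note that $g=Gm/(K_rr\rho^{1/3})$ and $\rho\,dP_r/d\rho\ge P_r$. Hence \eqref{turn} gives $g\ge2P_\perp/(K_r\rho^{4/3})$ at $r_1$. It follows that
\[
g(r_2)\ge\mu(r_2)^{2/3}>\mu(r_1)^{2/3}=g(r_1)\ge\frac{2P_\perp}{K_r\rho^{4/3}}\bigg|_{r_1}\ge\frac{2\Delta}{K_r\rho^{4/3}}\bigg|_{r_2}=g(r_2),
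\]
which is a contradiction.

The star is therefore admissible, and $M\le M_\Ch(P_c/\rho_c^{4/3})$. For $n_r=3$, the polytropic part of $P_r$ is $K\rho^{4/3}$ with $K=P_c/[(1-\cM_r)\rho_c^{4/3}]$. We obtain
\begin{equation}\label{chapbound}
M\le(1-\cM_r)^{3/2}\,M_\Ch(K)<M_\Ch(K).
\end{equation}
This holds for all $N_r$ and $N_\perp$. It includes models with $\Delta>0$, such as those with $\theta=1$, $\cM_\perp=\cM_r$ and $N_\perp<N_r$.

The mass ratio of \cite{ARS} contains the cube of a ratio of dimensionless radii. It thus compares two stars of equal central density and equal radius, rather than equal $K$. The increase reported there does not conflict with \eqref{chapbound}. In the range \eqref{range} with $n_r=3$, however, it cannot be read as an increase of the limiting mass.

\subsection{Models that Approach the Bound}

For $\lambda\ge\lambda_*$, the limit \eqref{main} cannot be lowered even within the family \eqref{chap}. Take $n_r=3$, $\cM_r=\frac12$, $N_r=k$, $\theta=k^2$, $N_\perp=1$ and $\cM_\perp=\lambda/(\lambda-1)$. Values $\cM_\perp>1$ are also used in \cite{ARS}. Then
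\[
P_r/P_c=2\omega^4-\omega^{-k},\qquad P_\perp/P_c=\lambda\,\omega^{-1}-(\lambda-1)\,\omega^{3+k^2}.
\]
Since $a_\perp<0$, a regular solution exists. As $k\to\infty$ we have $\omega_\Sigma\to1$. For large $k$, then, $X/\mu\ge3\omega_\Sigma^3>1$, and the density decreases up to the surface. Also $K_r=P_c/\rho_c^{4/3}$ and $K_\perp/K_r\to\lambda$.

Fix $\epsilon\in(0,1)$. Where $P_r\le(1-\epsilon)P_c$, we have $\omega^{-k}\ge1+\epsilon/2$ for large $k$. Hence $P_\perp\to\lambda P_c$ uniformly there. In terms of $\zeta=(4\pi\rho_c/M_0)^{1/3}r$, Equation \eqref{hse} in this region reads
\[
\frac d{d\zeta}\Big(\zeta^2\frac{P_r}{P_c}\Big)=-\big(1+o(1)\big)\frac{\zeta^3}3+\big(2\lambda+o(1)\big)\zeta .
\]
By the theorem, $\zeta$ stays bounded. Along any convergent subsequence, let $\zeta_1$ and $\zeta_2$ be the limits of the inner and outer radii of the region. Integration gives
\[
\frac{\zeta_2^4}{12}-\lambda\zeta_2^2=\frac{\zeta_1^4}{12}-(\lambda-1+\epsilon)\zeta_1^2\ge-3(\lambda-1+\epsilon)^2 .
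\]
Since $dP_r/dr\le0$ at the surface, we also have $\zeta_2^2\ge6\lambda$. Thus $\zeta_2^2\ge6\lambda+6\sqrt{\lambda^2-(\lambda-1+\epsilon)^2}$. The mass $M/M_0$ tends to $\zeta_2^3/3$ along the subsequence. Letting $\epsilon\to0$ and using the upper bound of the theorem, we conclude that $M/M_0$ converges to \eqref{unif}.

\section{Concluding Remarks}

We have found the largest mass that a Newtonian star with non-increasing density can have under the stress bounds \eqref{bounds}. The result holds for all equations of state and all forms of anisotropy compatible with those bounds, and it is attained for every $K_\perp/K_r$. For $K_\perp\le K_r$, the extremal star is a Lane--Emden sphere in the variable $r^q$. For $K_\perp\ge\lambda_*K_r$, it has uniform density.

For white dwarfs, let $K$ be the relativistic degeneracy constant. By \eqref{nogo}, a star of mass $M$ needs a principal stress that approaches or exceeds $(M/M_\Ch)^{2/3}K\rho^{4/3}$ somewhere in its interior. A mass of $1.5\,M_\Ch$, for example, requires an excess of at least $31\%$. Conversely, by \eqref{unif}, an excess of $50\%$ in the tangential stress alone is enough for an equilibrium of that mass.

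Some limitations should be kept in mind. For $1<\lambda<\lambda_*$, the exact value \eqref{mumax} is not elementary, and we have given only the bracket \eqref{window} in closed form. For $\lambda<1$, the extremal star has an integrable cusp $\rho\propto r^{3(\lambda-1)/2}$, while for $\lambda\ge1$ its central density is finite and $\Delta(0)=0$. We make no claim about the stability of these stars, which depends on how the stresses respond to perturbations. Finally, the proof uses spherical symmetry and the scale invariance of Newtonian gravity, so a relativistic version will need a different argument.

\end{document}
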